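\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\calL}{\mathscr L}
\newcommand{\calH}{\mathscr H}
\newcommand{\calA}{\mathscr A}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\SCP}{{\rm(SCP)}_{(A,B)}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the stochastic Weiss conjecture]
{A short proof of the stochastic Weiss conjecture for bounded analytic semigroups}
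\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic Weiss conjecture, invariant measures, $H^\infty$-calculus,
$\gamma$-radonifying operators, Haar basis}
\subjclass[2020]{Primary: 93B28, Secondary: 46B09, 47A60, 47D06, 60H15}

\begin{abstract}
Let $E$ be a Banach space with property $(\alpha)$, let $-A$ have a bounded
$H^\infty$-calculus of angle less than $\pi/2$ on $E$, and let $B$ map a Hilbert space $H$
boundedly into the extrapolation space $E_{-1}$. Abreu, Haak and van Neerven proved that
the existence of an invariant measure for $dU=AU\,dt+B\,dW_H$ is equivalent to
$(-A)^{-1/2}B\in\ga(H,E)$, and also to a continuous and to a dyadic condition on
$\la^{1/2}R(\la,A)B$. We obtain all three equivalences from one averaging argument with
random signs, whose hypothesis is checked by a geometric series and an integration by parts
against the Haar functions. The proof uses no interpolation, $\ga$-boundedness or cotype,
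and it quotes no square function estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=(S(t))_{t\ge0}$ be a bounded analytic $C_0$-semigroup on a Banach space $E$, with
generator $A$ and resolvent $R(\la,A)=(\la-A)^{-1}$. The \emph{Weiss conjecture}
\cite{Weiss} predicts that the admissibility of a control or observation operator, which is
an $L^2$-condition on the semigroup, can be read off from the resolvent. It fails in general
\cite{JPP,JZ}. For bounded analytic semigroups, Le~Merdy \cite{LeM} showed that its validity
amounts to a square function estimate.

Haak and van Neerven \cite{HN} asked a similar question about the equation
\[
dU(t)=AU(t)\,dt+B\,dW_H(t),\quad t\ge0,\qquad U(0)=0. \leqno{\SCP}
\]
The noise $W_H$ is a cylindrical Brownian motion in a Hilbert space $H$, and $B$ takes its
values in the extrapolation space $E_{-1}$. In their \emph{stochastic Weiss conjecture} the
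existence of an invariant measure takes the place of admissibility. The purpose of this note
is to give a short proof of the solution found by Abreu, Haak and van Neerven
\cite[Theorem 1.1]{AHN}.

\begin{theorem}\label{thm:main}
Let $E$ be a Banach space with property $(\alpha)$. Let $-A$ be an injective sectorial
operator on $E$, with dense domain and dense range, which has a bounded $H^\infty$-calculus of
angle less than $\pi/2$. For every $B\in\calL(H,E_{-1})$ these four conditions are equivalent:
\begin{enumerate}
\item[(a)] $\SCP$ has an invariant measure on $E$;
\item[(b)] $(-A)^{-1/2}B\in\ga(H,E)$;
\item[(c)] $\la\mapsto\la^{1/2}R(\la,A)B$ defines an element of
$\ga(L^2(\R_+,\frac{d\la}{\la};H),E)$;
\item[(d)] $R(\la,A)B\in\ga(H,E)$ for every $\la>0$, and the Gaussian series
\[ \sum_{n\in\Z}\ga_n2^{n/2}R(2^n,A)B \]
converges in $\ga(H,E)$ in probability or, equivalently, in $L^p(\Om;\ga(H,E))$ for one or
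for all $1\le p<\infty$.
\end{enumerate}
\end{theorem}

The idea is as follows. Formally, with $G=(-A)^{-1/2}B$, each of (a), (c) and (d) is a
condition on a function $t\mapsto k(t,-A)G$, where $k(t,z)$ is an explicit scalar kernel.
Let $g_n(z)$ be the coefficients of $k(\cdot,z)$ in an orthonormal basis. If $\sum_n|g_n|$ is
bounded, then so is the random operator $\sum_n\pm g_n(-A)$. Applying this operator once
leads from (b) to the condition in question. Applying it a second time and averaging over the
signs leads back to (b). It remains to find a basis. For (d) the unit vectors will do, and
for (a) and (c) the Haar functions.

The proof in \cite{AHN} rests on the Rademacher interpolation theorem of Kalton, Kunstmann and
Weis \cite{KKW}, on the square function and multiplier theorems of Kalton and Weis \cite{KW},
and on the $\ga$-boundedness of the $H^\infty$-calculus. For (d) it also needs a sampling lemma
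in a Hardy space and an approximation by dyadic averages. Another route would be to lift $A$ to
$\ga(H,E)$ and quote the general square function theorems of \cite{HH,HNVW,KW}, but this moves
the work into those theorems. None of these results is used below.

The closest earlier argument is due to Haak and Haase \cite{HH}. They discovered that uniformly
summable coefficients in some frame yield square function estimates and dual estimates; see
\cite[Section 4]{Haak} for a plain version in the setting of Ritt operators. The underlying use
of random signs is older \cite{KW01}. Proposition~\ref{prop:signs} is an adaptation of this
principle, in which $G$ is constructed as the sum of a norm convergent series, without duality.
What we add is the observation that the Haar basis verifies its hypothesis in a few lines
(Lemma~\ref{lem:Haar}), so that the whole theorem follows from this one proposition.

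Spaces are real, and are complexified for the functional calculus. We do not assume that $H$ or
$E$ is separable.

\section{Preliminaries}

This section gives the meaning of (a)--(d) and lists the standard facts that we quote. The two
results proved in it are known. We include their proofs so that nothing depends on \cite{AHN}.

\subsection{$\ga$-Radonifying operators}
The letters $r$ and $\ga$, with indices or primes, denote independent random signs and standard
Gaussian variables on a probability space $\Om$. Deleting terms from a finite sum
$\sum r_nx_n$ or $\sum\ga_nx_n$ does not increase its $L^2$-norm, so the $L^2$-convergence of
such series does not depend on the order of summation.

For a Hilbert space $\calH$, the space $\ga(\calH,E)$ is the completion of the finite rank
operators in the norm given by
$\|\sum_jh_j\otimes x_j\|_\ga^2=\E\|\sum_j\ga_jx_j\|^2$ for orthonormal $(h_j)$. It embeds
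contractively in $\calL(\calH,E)$. We use three facts.
\begin{enumerate}
\item[(G1)] If $T$ is $\ga$-radonifying and $L,L'$ are bounded, then $LTL'$ is
$\ga$-radonifying and $\|LTL'\|_\ga\le\|L\|\,\|T\|_\ga\|L'\|$. If $L_n\to L$ strongly, then
$L_nT\to LT$ in $\ga$-norm. If orthogonal projections $\Pi_n$ tend strongly to the identity,
then $T\Pi_n\to T$ in $\ga$-norm \cite[Theorem 6.2, Corollaries 6.4 and 6.5]{Nee}.
\item[(G2)] An operator $T\in\calL(\calH,E)$ is $\ga$-radonifying if and only if
$\exp(-\frac12\|T^*x^*\|^2)$ is the characteristic function of a Radon measure $\mu_T$ on $E$.
Then $\|T\|_\ga^2=\int\|x\|^2\,d\mu_T(x)$ \cite[Theorem 7.4]{Nee}. By the It\^o isometry,
$T_n\to T$ in $\ga$-norm implies $\mu_{T_n}\to\mu_T$ weakly.
\item[(G3)] Centred Gaussian vectors that tend to $0$ in probability also tend to $0$ in $L^p$
for all $1\le p<\infty$ \cite[Section 3.1]{LT}. In particular, the modes of convergence in (d)
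are equivalent.
\end{enumerate}

Throughout, $D$ is either $\R_+=(0,\infty)$ with Lebesgue measure or $\Z$ with counting measure.
A norm continuous function $F:D\to\calL(H,E)$ \emph{defines} the operator
$V\in\ga(L^2(D;H),E)$ if
\[
V(u\otimes h)=\int_Du(t)F(t)h\,dt,\qquad u\in C_{\rm c}(D),\ h\in H.
\]
This is the same as requiring $V^*x^*=F(\cdot)^*x^*$ for all $x^*\in E^*$. The definition for
the measure $d\la/\la$ is analogous.

\subsection{Property $(\alpha)$}
We use Pisier's property $(\alpha)$ \cite{Pisier} in its two-sided form (see
\cite[Section 7.5]{HNVW}): uniformly over all finite arrays $(x_{nj})$ in $E$,
\begin{equation}\label{eq:alpha}
\E\Big\|\sum_{n,j}r_{nj}x_{nj}\Big\|^2\eqsim\E\Big\|\sum_{n,j}r_nr_j'x_{nj}\Big\|^2.
\end{equation}
It enters only through the next lemma, a version of the isomorphism for iterated $\ga$-spaces
in \cite{NW08}. The proof is the usual central limit argument.

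\begin{lemma}\label{lem:alpha}
Let $E$ have property $(\alpha)$, let $(e_n)_{n\ge1}$ be an orthonormal basis of $L^2(D)$, and
let $T_n\in\ga(H,E)$. The following are equivalent:
\begin{enumerate}
\item[(1)] some $V\in\ga(L^2(D;H),E)$ satisfies $V(e_n\otimes h)=T_nh$ for all $n$ and $h$;
\item[(2)] $\sum_nr_nT_n$ converges in $L^2(\Om;\ga(H,E))$;
\item[(3)] $\sum_n\ga_nT_n$ converges in $L^2(\Om;\ga(H,E))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{eq:alpha}, replace each column of $(x_{nj})$ by $N$ copies of itself divided by
$\sqrt N$, and let $N\to\infty$. Then start again and do this with both rows and columns. Fourth
moments stay bounded, so the central limit theorem gives
\[
\E\Big\|\sum_{n,j}r_n\ga_j'x_{nj}\Big\|^2\eqsim
\E\Big\|\sum_{n,j}\ga_{nj}x_{nj}\Big\|^2\eqsim
\E\Big\|\sum_{n,j}\ga_n\ga_j'x_{nj}\Big\|^2.
\]
Write $e_n\otimes T_n$ for the operator $f\mapsto T_n\int_De_nf\,dt$ on $L^2(D;H)$. If
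$T_n=\sum_jh_j\otimes x_{nj}$ with $(h_j)$ orthonormal, the last display says that, for finite
sums,
\[
\E\Big\|\sum_nr_nT_n\Big\|_\ga^2\eqsim\Big\|\sum_ne_n\otimes T_n\Big\|_\ga^2
\eqsim\E\Big\|\sum_n\ga_nT_n\Big\|_\ga^2.
\]
By density this holds for arbitrary $T_n\in\ga(H,E)$. By (G1), condition (1) holds if and only if
$\sum_ne_n\otimes T_n$ converges in $\ga$-norm. Now apply the Cauchy criterion.
\end{proof}

\subsection{The $H^\infty$-calculus}
From now on $E$, $A$ and $B$ are as in Theorem~\ref{thm:main}. Fix $\theta<\pi/2$ larger than
the angle of the calculus, and put $\Sigma=\{z\ne0:|\arg z|<\theta\}$. Let $\calA$ be the real
Banach algebra of bounded holomorphic functions on $\Sigma$ that are real on $\R_+$. The
calculus is a unital homomorphism $f\mapsto f(-A)$ from $\calA$ to $\calL(E)$ with
\[ \|f(-A)\|\le M\|f\|_\infty . \]
For $t>0$ it sends $e^{-tz}$ to $S(t)$ and $(t+z)^{-1}$ to $R(t,A)$. It satisfies the
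\emph{convergence lemma}: if a bounded sequence $(f_n)$ in $\calA$ converges pointwise to $f$,
then $f\in\calA$ and $f_n(-A)\to f(-A)$ strongly \cite[Proposition 5.1.4]{Haase}.

The function $z^{1/2}/(1+z)$ gives the bounded operator
\[ P:=(-A)^{1/2}R(1,A). \]
It commutes with every $f(-A)$, and it is injective because $P^2=-AR(1,A)^2$.

\subsection{Extrapolation and invariant measures}
The space $E_{-1}$ is the completion of $E$ in the norm $\|R(1,A)x\|$. We write
$\iota:E\to E_{-1}$ for the inclusion. The semigroup extends to a semigroup $S_{-1}$ on
$E_{-1}$, whose generator $A_{-1}$ has domain $E$. Put
\[ B_1:=R(1,A_{-1})B\in\calL(H,E). \]
For $t>0$ the operators $S_{-1}(t)B$ and $R(t,A_{-1})B$ take values in $E$, and we drop the
subscripts:
\begin{equation}\label{eq:SB}
S(t)B=(1-A)S(t)B_1,\qquad R(t,A)B=(1-A)R(t,A)B_1.
\end{equation}
Both are norm continuous functions from $\R_+$ to $\calL(H,E)$, and
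\begin{equation}\label{eq:PSB}
PS(t)B=(z^{1/2}e^{-tz})(-A)B_1,\qquad PR(t,A)B=\Big(\frac{z^{1/2}}{t+z}\Big)(-A)B_1.
\end{equation}
The operator $(-A)^{1/2}$ extends to the bounded injection $(1-A_{-1})P:E\to E_{-1}$, and
condition (b) means that $B=(-A)^{1/2}G$ for some $G\in\ga(H,E)$. In other words,
\begin{equation}\label{eq:b}
\text{(b)}\iff B_1=PG\ \text{ for some }G\in\ga(H,E).
\end{equation}

Define $Q_t:L^2(\R_+;H)\to E_{-1}$ by $Q_tf=\int_0^tS_{-1}(s)Bf(s)\,ds$. The solution
$U(t)=\int_0^tS_{-1}(t-s)B\,dW_H(s)$ of $\SCP$ exists in $E_{-1}$ exactly when all $Q_t$ are
$\ga$-radonifying, and then $U(t)$ has law $\mu_{Q_t}$ \cite{NW05}. As in \cite{AHN}, a Radon
probability measure $\mu$ on $E$ is called \emph{invariant} if the solution exists and
$\mu_{Q_t}\to\iota(\mu)$ weakly on $E_{-1}$ as $t\to\infty$. The following criterion is stated
in \cite{AHN}; for $B\in\calL(H,E)$ see \cite{NW06}.

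\begin{proposition}\label{prop:invariant}
Condition {\rm(a)} holds if and only if $S(\cdot)B$ defines an element of $\ga(L^2(\R_+;H),E)$.
\end{proposition}

\begin{proof}
Let $\Pi_t$ be multiplication by the indicator of $(0,t)$. If $S(\cdot)B$ defines $V$, then
$Q_t=\iota V\Pi_t\to\iota V$ in $\ga$-norm by (G1). Hence $\mu_V$ is invariant by (G2).

Conversely, let $\mu$ be invariant. The characteristic function of $\iota(\mu)$ is then
$\exp(-\frac12\sup_t\|Q_t^*x^*\|^2)$. It is continuous at $0$, so $\sup_t\|Q_t\|<\infty$. Thus
$Q_t=Q\Pi_t$ for a bounded operator $Q$, and $\sup_t\|Q_t^*x^*\|=\|Q^*x^*\|$. By (G2), $Q$ is
$\ga$-radonifying into $E_{-1}$ and $\mu_Q=\iota(\mu)$. The operators
$J_n=nR(n,A_{-1})\in\calL(E_{-1},E)$ satisfy $J_nx\to x$ in $E$ for all $x\in E$. So the Gaussian
vectors $x\mapsto(J_n-J_m)x$ on $(E,\mu)$ tend to $0$ pointwise as $n,m\to\infty$. By (G2) and (G3),
\[
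\|J_nQ-J_mQ\|_{\ga(L^2(\R_+;H),E)}^2=\int_E\|(J_n-J_m)x\|^2\,d\mu(x)\to0.
\]
Let $V=\lim_nJ_nQ$. For $u\in C_{\rm c}(\R_+)$ the vector $Q(u\otimes h)=\int u(t)S(t)Bh\,dt$
lies in $E$, and therefore equals $V(u\otimes h)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The first step is the averaging argument. Note that the second integral in \eqref{eq:hyp}
contains $k^2$, not $|k|^2$.

\begin{proposition}\label{prop:signs}
Let $t\mapsto k(t,\cdot)$ be continuous from $D$ to $\calA$, with $k(\cdot,z)$ square integrable
for each $z\in\Sigma$. Suppose there are constants $K,\delta>0$ and a real orthonormal basis
$(e_n)_{n\ge1}$ of $L^2(D)$ such that
\begin{equation}\label{eq:hyp}
\sum_n\Big|\int_De_n(t)k(t,z)\,dt\Big|\le K,\qquad
\Big|\int_Dk(t,z)^2\,dt\Big|\ge\delta,\qquad z\in\Sigma.
\end{equation}
Let $F:D\to\calL(H,E)$ be norm continuous with $PF(t)=k(t,-A)B_1$. Then $F$ defines an element
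of $\ga(L^2(D;H),E)$ if and only if {\rm(b)} holds.
\end{proposition}

\begin{proof}
For $u\in L^2(D)$ put $k_u(z)=\int_Du(t)k(t,z)\,dt$, and let $g_n=k_{e_n}$. Since
$\sum_n|g_n|\le K$, we have $|k_u|\le K\|u\|_2$. If $u\in C_{\rm c}(D)$, the integral converges
in $\calA$, so $k_u\in\calA$ and $k_u(-A)B_1=P\int_DuF\,dt$. By density, $u\mapsto k_u$ is a
bounded map from $L^2(D)$ to $\calA$.

As $P$ is injective, $F$ defines a given $V\in\ga(L^2(D;H),E)$ if and only if
$PV(u\otimes h)=k_u(-A)B_1h$ for all $u\in C_{\rm c}(D)$ and $h\in H$. Both sides are bounded and
linear in $u\in L^2(D)$, so we may equally well test this on the basis $(e_n)$. By (G1) and
Lemma~\ref{lem:alpha}, $F$ therefore defines an element of $\ga(L^2(D;H),E)$ if and only if there
are $T_n\in\ga(H,E)$ such that
\begin{equation}\label{eq:Tn}
PT_n=g_n(-A)B_1\quad\text{and}\quad\sum_nr_nT_n\ \text{ converges in }L^2(\Om;\ga(H,E)).
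\end{equation}

Suppose that (b) holds, write $B_1=PG$ as in \eqref{eq:b}, and take $T_n=g_n(-A)G$. For every
choice of signs, $\sum_nr_ng_n$ converges pointwise, with partial sums bounded by $K$. By the
convergence lemma and (G1), $\sum_nr_nT_n$ converges in $\ga(H,E)$, with partial sums bounded by
$MK\|G\|_\ga$. Dominated convergence gives \eqref{eq:Tn}.

Conversely, suppose that \eqref{eq:Tn} holds. For sums over any finite set of indices, the
orthonormality of the signs gives
\[
\Big\|\sum_ng_n(-A)T_n\Big\|_\ga
=\Big\|\E\Big[\Big(\sum_mr_mg_m\Big)(-A)\sum_nr_nT_n\Big]\Big\|_\ga
\le MK\,\E\Big\|\sum_nr_nT_n\Big\|_\ga.
\]
Hence $Y=\sum_{n\ge1}g_n(-A)T_n$ converges in $\ga(H,E)$. The series $q=\sum_ng_n^2$ converges
pointwise, with partial sums bounded by $K^2$. By the convergence lemma, $q\in\calA$ and
\[ PYh=\sum_ng_n^2(-A)B_1h=q(-A)B_1h,\qquad h\in H. \]
Because the $e_n$ are real, Parseval's identity gives $q(z)=\int_Dk(t,z)^2\,dt$. So
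$1/q\in\calA$, and $G=(1/q)(-A)Y\in\ga(H,E)$ satisfies $PG=B_1$.
\end{proof}

\begin{remark}
The proof also compares the norms. With $G=(-A)^{-1/2}B$ it gives
\[
\frac{\delta}{M^2K}\|G\|_\ga\le\Big\|\sum_nr_nT_n\Big\|_{L^2(\Om;\ga(H,E))}\le MK\|G\|_\ga,
\]
and by the proof of Lemma~\ref{lem:alpha} the middle term is comparable to the $\ga$-norm of the
operator defined by $F$.
\end{remark}

To check \eqref{eq:hyp} we shall twice use the geometric series
\begin{equation}\label{eq:geom}
\sum_{j\in\Z}\min\{2^j/s,\,s/2^j\}^{1/2}\le2\sum_{j\ge0}2^{-j/2}<7,\qquad s>0.
\end{equation}

Let $I$ run through the intervals $(l2^j,(l+1)2^j)$ with $j\in\Z$ and $l=0,1,2,\dots$. The
\emph{Haar function} $e_I$ equals $|I|^{-1/2}$ on the left half of $I$, $-|I|^{-1/2}$ on the right
half, and $0$ elsewhere. These functions form an orthonormal basis of $L^2(\R_+)$. Their
primitives are the tent functions in the L\'evy--Ciesielski construction of Brownian motion.
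The weighted integral in the next lemma is familiar as a bound for $\ga$-norms
\cite{KW}, \cite[Section 4]{NVW}; here it bounds an $\ell^1$-norm.

\begin{lemma}\label{lem:Haar}
Every continuously differentiable $f:[0,\infty)\to\C$ satisfies
\[ \sum_I\Big|\int_0^\infty e_I(t)f(t)\,dt\Big|\le7\int_0^\infty t^{1/2}|f'(t)|\,dt. \]
\end{lemma}

\begin{proof}
The primitive $\Lambda_I(t)=\int_0^te_I(s)\,ds$ vanishes outside $I$, so
$\int e_If=-\int\Lambda_If'$. If $|I|=2^j$, then
\[ |\Lambda_I(t)|\le2^{-j/2}\min\{2^j,t\}=t^{1/2}\min\{2^j/t,\,t/2^j\}^{1/2}. \]
Each $t$ lies in at most one interval of each length. Hence $\sum_I|\Lambda_I(t)|\le7t^{1/2}$ by
\eqref{eq:geom}. Multiply by $|f'(t)|$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:signs} three times. In each case the identity
$PF(t)=k(t,-A)B_1$ comes from \eqref{eq:PSB}.

\smallskip
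(a) $\Leftrightarrow$ (b): In view of Proposition~\ref{prop:invariant}, take $D=\R_+$,
$F(t)=S(t)B$ and $k(t,z)=z^{1/2}e^{-tz}$. Then
$|\partial_tk(t,z)|\le|z|^{3/2}e^{-t|z|\cos\theta}$. This is $O(t^{-3/2})$ uniformly in
$z\in\Sigma$, so $t\mapsto k(t,\cdot)$ is continuous into $\calA$. Moreover,
\[
\int_0^\infty t^{1/2}|\partial_tk(t,z)|\,dt\le\int_0^\infty s^{1/2}e^{-s\cos\theta}\,ds<\infty,
\qquad\int_0^\infty k(t,z)^2\,dt=\tfrac12 .
\]
By Lemma~\ref{lem:Haar}, \eqref{eq:hyp} holds for the Haar basis.

\smallskip
(c) $\Leftrightarrow$ (b): Multiplication by $\la^{-1/2}$ is unitary from
$L^2(\R_+,\frac{d\la}{\la};H)$ onto $L^2(\R_+;H)$. So (c) says that $F(t)=R(t,A)B$ defines an
element of $\ga(L^2(\R_+;H),E)$. Take $k(t,z)=z^{1/2}/(t+z)$. As $\Re z>0$, we have
$|\partial_tk(t,z)|\le|z|^{1/2}/(t^2+|z|^2)\le t^{-3/2}$, which again gives continuity into
$\calA$. This time
\[
\int_0^\infty t^{1/2}|\partial_tk(t,z)|\,dt\le\int_0^\infty\frac{s^{1/2}}{1+s^2}\,ds<\infty,
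\qquad\int_0^\infty k(t,z)^2\,dt=1,
\]
and Lemma~\ref{lem:Haar} yields \eqref{eq:hyp} as before.

\smallskip
(d) $\Leftrightarrow$ (b): Take $D=\Z$ with the basis of unit vectors, and
$F(n)=2^{n/2}R(2^n,A)B$. If $F(0)=B_1$ is $\ga$-radonifying, then so is every $R(\la,A)B$, by
\eqref{eq:SB}. Thus, by (G1), (G3) and Lemma~\ref{lem:alpha}, condition (d) says that $F$ defines
an element of $\ga(L^2(\Z;H),E)$. The kernel is
\[ k(n,z)=\frac{w_n^{1/2}}{1+w_n},\qquad w_n=2^{-n}z. \]
As $\Re w_n>0$, we have $|1+w_n|\ge\max\{1,|w_n|\}$, and \eqref{eq:geom} gives
$\sum_n|k(n,z)|\le7$. Next, $k(n,z)^2=1/\zeta_n$, where $\zeta_n=2+w_n+w_n^{-1}$. Every $\zeta_n$
has real part at least $2$, and $|\zeta_n|\le5$ for the index $n$ with $1\le|w_n|<2$. Therefore
\[ \Re\sum_nk(n,z)^2=\sum_n\frac{\Re\zeta_n}{|\zeta_n|^2}\ge\frac2{25}. \]
This verifies \eqref{eq:hyp} and completes the proof.
\end{proof}

\end{document}
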